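# The modified Whitham equation: global solutions down to the linear decay threshold, and Painlevé asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence, decay and modified scattering for the modified Whitham equation when $u_0\in H^s$ and $xu_0\in H^1$ are small and $s>5/2$. The previous result required $s=10^7$. More generally, we allow every weight $\langle x\rangle^\gamma$ with $1/2<\gamma\le1$, under a condition on $s$ that is necessary, up to the endpoint, for the decay estimate. We also find the leading term of the solution in $L^\infty(\mathbb R)$. It is a self-similar Painlevé II profile, determined explicitly by $\int u_0$.

## 1. Introduction

We study real solutions of
$$u_t=i\Lambda(D)u+\mu(u^3)_x,\qquad \Lambda(\xi)=\xi\sqrt{\tanh\xi/\xi},\qquad \mu=\pm1 .$$
Replacing $u(t,x)$ by $u(t,x-t)$, we work throughout with the equivalent problem
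$$\mathcal Lu:=u_t-i\omega(D)u=\mu(u^3)_x,\qquad u(0)=u_0,\tag{1.1}$$
where $\omega(\xi)=\Lambda(\xi)-\xi=-\xi^3/6+O(\xi^5)$. We set $\hat g(\xi)=\frac1{2\pi}\int e^{-ix\xi}g\,dx$. The *profile* of $u$ is $f=e^{-it\omega(D)}u$.

### Known results

The best previous result we know of is due to Cui, Wang and Xin [3]. They assume that
$$\|u_0\|_{H^{10^7}}+\|xu_0\|_{H^1}+\|\langle\xi\rangle^{30}\hat u_0\|_\infty$$
is small. They prove global existence, bounds for the corresponding norms of $f$, and modified scattering of $\hat f(t,\xi)$ for $|\xi|\ge t^{-1/3+\alpha}$, $\alpha>0$. This leaves out the frequencies $|\xi|\lesssim t^{-1/3}$, which produce the largest values of $u$.

Saut and Wang [14] treated homogeneous symbols. Naumkin [12] treated a Whitham equation with surface tension, for data with zero integral. For mKdV, self-similar asymptotics were obtained by inverse scattering [4] and by PDE methods [5, 6, 7]. These arguments use integrability or scaling, and neither is available for (1.1).

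### New results

Put $h=|\omega''|$ and $\beta(\xi)=6\pi\xi/h(\xi)$. For $t\ge1$ let
$$\sigma(t,\xi)=t^{1/3}\min(|\xi|,1),\qquad \nu(t,x)=\max\{t^{-1/3},\min(1,|x/t|^{1/2})\},\qquad d(t,x)=(t\nu)^{-1/2}.$$
Thus $t^{-1/2}\le d\le t^{-1/3}$, and $d\simeq t^{-1/3}\langle x/t^{1/3}\rangle^{-1/4}$ for $|x|\le t$.

For $0<x<t$, let $\xi_x>0$ solve $x+t\omega'(\xi_x)=0$, and set
$$\phi=x\xi_x+t\omega(\xi_x),\qquad \mathcal U[g](t,x)=2\operatorname{Re}\Big\{\Big(\frac{2\pi}{t\,h(\xi_x)}\Big)^{1/2}e^{i\phi-i\pi/4}g(\xi_x)\Big\}.$$
For other $x$ set $\mathcal U[g]=0$. Finally, define
$$\|u_0\|_X=\|u_0\|_{H^s}+\|\langle x\rangle^\gamma u_0\|_{H^r},\qquad m_*=s-\frac{s-r}{2\gamma}.$$

**Theorem 1.** *Assume $\frac12<\gamma\le1$, $0\le r\le\gamma$ and $m_*>\frac74$. The last condition reads*
$$s>\frac{7\gamma-2r}{4\gamma-2}.\tag{1.2}$$
*Fix $m\in(\frac74,m_*)$ and $\delta>0$. There are $\epsilon_0,\kappa>0$ such that, if $\|u_0\|_X=\epsilon\le\epsilon_0$, then (1.1) has a unique solution $u\in C(\mathbb R;H^s)$, and the following hold for $t\ge1$.*

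**(a) Bounds.**
$$\|u\|_{H^s}\lesssim\epsilon t^{C\epsilon^2},\qquad |\hat f|\lesssim\epsilon\langle\xi\rangle^{-m},\qquad |u|\lesssim\epsilon d,\qquad \|u_x\|_\infty\lesssim\epsilon t^{-1/2}.$$
*If $\gamma=1$, then $\|xf\|_2\lesssim\epsilon t^{1/6}$. If $\gamma=r=1$, then also $\|\partial_x(xf)\|_2\lesssim\epsilon t^\delta$.*

**(b) Modified scattering.** *There is a function $W$ with $|W|\lesssim\epsilon\langle\xi\rangle^{-m}$ such that, with $W_t=We^{i\mu\beta|W|^2\log t}$,*
$$|\hat f(t,\xi)-W_t(\xi)|\lesssim\epsilon\langle\xi\rangle^{-m}\sigma(t,\xi)^{-\kappa}\qquad(\xi\neq0),$$
$$|u-\mathcal U[W_t]|\lesssim\epsilon\,d\,\sigma(t,\nu)^{-\kappa}\qquad(|x|\ge t^{1/3}).$$

**(c) Painlevé asymptotics.** *Let $M=\int u_0$. Put $k=\tan(\sqrt3M)$ if $\mu=1$, and $k=\tanh(\sqrt3M)$ if $\mu=-1$. Let $p$ solve $p''=zp-2\mu p^3$ with $p(z)\sim k\operatorname{Ai}(z)$ as $z\to+\infty$. Then*
$$\sup_{x\in\mathbb R}\Big|u(t,x)-\frac1{\sqrt3}\Big(\frac2t\Big)^{1/3}p\Big(-\Big(\frac2t\Big)^{1/3}x\Big)\Big|\lesssim\epsilon t^{-1/3-\kappa}.$$

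**Proposition 2 (sharpness).** *Let $0<\gamma\le1$ and $0\le r\le s$. Suppose that $\|u_x(t)\|_\infty\lesssim t^{-1/2}\|u_0\|_X$ for $t\ge1$ and for all Schwartz data that are small in $X$. Then $\gamma\ge\frac12$ and $m_*\ge\frac74$.*

Parts (a) and (b) with $\gamma=r=1$, $s=10^7$ and $m=30$ contain the theorem of [3]. The new points are these.

- With the weight of [3], any $s>5/2$ suffices. If only $xu_0\in L^2$, any $s>7/2$ suffices. No separate assumption on $\hat u_0$ is needed.
- The power of the weight can be lowered to any $\gamma>1/2$.
- The asymptotics cover the whole line. In particular $t^{1/3}\|u(t)\|_\infty$ converges, and its limit is nonzero exactly when $\int u_0\ne0$.

The sharpness concerns the decay estimate. We do not claim that (1.2) is necessary for global existence, and we do not treat the endpoints.

### Method

We add a cubic correction to the operator $x+t\omega'(D)$ and test the solution against wave packets. Ifrim and Tataru [8] developed both ideas for dispersion relations without inflection points; see also [6]. Here the correction is smooth across the inflection point, and its quintic error is an exact commutator (Section 3).

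Fractional weights are reached by comparing $u$ with solutions that have truncated data, in the spirit of Bona and Smith [2]. For rough data we replace the estimate $\|uu_x\|_\infty\lesssim t^{-1}$ of [3] by a time average. We prove the averaged estimate using local smoothing [10] and the $2$-variation argument of Koch and Tataru [11].

## 2. Preliminaries

Set
$$b=\gamma-\tfrac12,\qquad \theta=r/\gamma,\qquad \eta=b/40.$$
We may take $\delta$ as small as we wish in terms of $s,r,\gamma,m$. Implicit constants may depend on these five parameters. Condition (1.2) implies $s>5/2$.

Let $\chi$ be a smooth even cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\psi=\chi-\chi(2\,\cdot)$. For $\lambda\in2^{\mathbb Z}$ let $P_\lambda=\psi(D/\lambda)$ and $P_{\le\lambda}=\chi(D/\lambda)$. Let $\tilde P_\lambda$ be a slightly wider projection, so that $\tilde P_\lambda P_\lambda=P_\lambda$.

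On $(0,\infty)$, $\Lambda$ is the geometric mean of $\xi$ and $\tanh\xi$, and $\tanh''<0$. Hence $\Lambda''<0$ there. The expansions at $0$ and $\infty$ then give
$$\Lambda'\simeq\langle\xi\rangle^{-1/2},\qquad -\omega'\simeq\xi^2\langle\xi\rangle^{-2},\qquad h\simeq|\xi|\langle\xi\rangle^{-5/2}.$$
They also give $|\Lambda^{(j)}|\lesssim\langle\xi\rangle^{1/2-j}$, and $|\omega^{(j)}|\lesssim h|\xi|^{2-j}$ for $j\ge2$. By van der Corput's lemma and $TT^*$,
$$\|e^{it\omega(D)}\tilde P_\lambda g\|_\infty\lesssim|t\,h(\lambda)|^{-1/2}\|g\|_1,\qquad \|e^{it\omega(D)}\tilde P_\lambda g\|_{L^4_tL^\infty_x}\lesssim h(\lambda)^{-1/4}\|g\|_2.\tag{2.1}$$

We use the classical local theory. For $s>3/2$, (1.1) is well posed in $H^s$ for a time $\gtrsim\|u_0\|_{H^s}^{-2}$. The solution continues, and keeps any higher regularity, while its $H^s$ norm is bounded. Schwartz data give Schwartz solutions, since all derivatives of $\omega$ are bounded. The quantities $\|u\|_2$ and $\int u$ are conserved.

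Write $A(t)=\|uu_x\|_\infty+\|u_x\|_\infty^2$.

**Lemma 3.** *Schwartz solutions $u,\tilde u$ satisfy*
$$\|u(t)\|_{H^s}\lesssim e^{C\int_0^tA}\|u_0\|_{H^s},\qquad \|(u-\tilde u)(t)\|_2\le e^{C\int_0^t(A+\tilde A)}\|u_0-\tilde u_0\|_2 .$$

*Proof.* Let $\mathsf M$ be the operator obtained by multiplying the convolution kernel of $\langle D\rangle^s$ by $\chi$. Then $\mathsf M-\langle D\rangle^s$ is convolution with a Schwartz function. So $\|u\|_{H^s}\simeq\|u\|_2+\|\mathsf Mu\|_2$, and the Kato–Ponce inequality [9] holds for $\mathsf M$:
$$\|[\mathsf M,a]w\|_2\lesssim\|a'\|_\infty\|w\|_{H^{s-1}}+\|a\|_{H^s}\|w\|_\infty .$$

For $n\in\mathbb Z$ let $\chi_n=\chi((x-n)/4)$, $I_n=[n-8,n+8]$ and $a_n=\chi_n^2(u^2-u(n)^2)$. On $[n,n+1]$ we have $[\mathsf M,u^2]u_x=[\mathsf M,a_n](\chi_nu_x)$. Moreover,
$$\|a_n'\|_\infty\lesssim A,\qquad \|a_n\|_{H^s}\lesssim\|u\|_{L^\infty(I_n)}\|\chi_nu\|_{H^s},\qquad \|u\|_{L^\infty(I_n)}\|u_x\|_{L^\infty(I_n)}\lesssim A.$$
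Summing squares in $n$ gives $\|[\mathsf M,u^2]u_x\|_2\lesssim A\|u\|_{H^s}$. Thus $\frac d{dt}\|\mathsf Mu\|_2^2\lesssim A\|u\|_{H^s}^2$, which proves the first bound.

The difference $w=u-\tilde u$ solves $\mathcal Lw=\mu(aw)_x$ with $a=\frac32(u^2+\tilde u^2)-\frac12w^2$. Since $\int(w^2)_xw^2=0$, we get $\frac d{dt}\|w\|_2^2=\frac32\mu\int(u^2+\tilde u^2)_xw^2$. ∎

## 3. A nonlinear vector field

Given $\xi_1,\xi_2,\xi_3$, put $\xi_4=-\xi_1-\xi_2-\xi_3$. For an odd function $F$ write $\Sigma F=\sum_{j=1}^4F(\xi_j)$. Define
$$c(\xi_1,\xi_2,\xi_3)=\frac{\Sigma(\xi\omega')}{\Sigma\omega}.$$

**Lemma 4.** *The symbol $c$ is smooth, and $c(0)=3$. One has $c=\int e^{-iy\cdot\xi}\,d\mathsf k(y)$ for a real measure $\mathsf k$ on $\mathbb R^3$ with $\int\langle y\rangle\,d|\mathsf k|<\infty$. There are finite measures $\mathsf k_0,\mathsf k_1$ such that*
$$\partial_{y_3}(y_3\mathsf k)=\mathsf k_0+(\partial_{y_1}+\partial_{y_2})\mathsf k_1.\tag{3.1}$$

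*Proof.* **Smoothness.** Let $z=\frac12(\xi_2+\xi_3,\ \xi_1+\xi_3,\ \xi_1+\xi_2)$. For smooth odd $F$, direct integration gives
$$\Sigma F=-4z_1z_2z_3\,\Pi_F,\qquad \Pi_F=\frac18\int_{[-1,1]^3}F'''(\tau\cdot z)\,d\tau .$$
The law of $\tau\cdot z$ is a convolution of centred uniform laws. It is therefore symmetric and unimodal, and hence a mixture of uniform laws on intervals $[-\varrho,\varrho]$ with $\varrho\lesssim|\xi|$. So $\Pi_\Lambda$ is an average of the numbers $\Lambda''(\varrho)/\varrho$, and
$$-\Pi_\Lambda\gtrsim\langle\xi\rangle^{-5/2}.$$
Thus $c$ is smooth, and $c(0)=(\xi\omega')'''(0)/\omega'''(0)=3$. Also
$$c=\tfrac12+n,\qquad n=\frac{\Sigma\rho}{\Sigma\Lambda},\qquad \rho=\xi\Lambda'-\tfrac12\Lambda=\frac{\xi^2\operatorname{sech}^2\xi}{2\Lambda}\in\mathcal S(\mathbb R).$$

**Reduction to bumps.** Consider a function $g$ of two or three of the variables $\xi_1,\dots,\xi_4$. We call it a *bump of height $H$* if, for some $N_j\ge1$, it is supported where $|\xi_j|\lesssim N_j$ and satisfies $|\partial^\alpha g|\lesssim_\alpha H\prod N_j^{-\alpha_j}$. Viewed on $\mathbb R^4$, the functions $g$, $\partial_jg$ and $\xi_j\partial_jg$ are then Fourier transforms of measures of mass $O(H)$.

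We claim that $n$ is a sum of bumps with summable heights. Granting this, $c$ has an extension $\tilde c$ to $\mathbb R^4$ for which $\tilde c$, $\partial_j\tilde c$ and $\xi_j\partial_j\tilde c$ are Fourier transforms of finite measures. Restriction to a hyperplane preserves this property. The lemma then follows from
$$\partial_jc=(\partial_j-\partial_4)\tilde c,\qquad \xi_3\partial_3c=(\xi_3\partial_3+\xi_4\partial_4)\tilde c+(\xi_1+\xi_2)\partial_4\tilde c .$$
The measure $\mathsf k$ is real because $c$ is real and even.

To prove the claim we use a finite conic partition of unity. It suffices to consider $|\xi|\simeq N\gg1$ in a narrow cone around a direction $e$ with $\sum e_j=0$. By symmetry there are three cases.

*No $e_j$ vanishes.* Here $\Sigma\rho$ and all its derivatives decay rapidly. By Hadamard's lemma, applied where $|z_j|\le1$, so do $\Pi_\rho$ and its derivatives. The derivatives of $1/\Pi_\Lambda$ grow at most polynomially. So the dyadic pieces of $n$ have rapidly decreasing heights.

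*Only $e_4$ vanishes.* Strict subadditivity of the square root gives $|\Sigma\Lambda|\simeq N^{1/2}$. Use the coordinates $(\xi_2,\xi_3,\xi_4)$ and localize to $\langle\xi_4\rangle\simeq P\lesssim N$. Each piece is a bump with scales $(N,N,P)$ and height $N^{-1/2}$. These heights are summable over dyadic $P$ and $N$.

*$e=\pm(1,-1,0,0)$.* We treat the two directions together, with a cutoff $\zeta$ that equals $1$ for large $|\xi|$ in a smaller double cone. Use the coordinates $(\xi_1,\xi_3,\xi_4)$. For odd $F$ put
$$F[x,y]=\frac{F(x)+F(y)}{x+y}=\int_0^1F'(\tau x-(1-\tau)y)\,d\tau .$$
Let $L=\Lambda[\xi_3,\xi_4]$, $L_1=\Lambda[\xi_1,\xi_2]$ and $n_\infty=\rho[\xi_3,\xi_4]/L$. Since $\xi_1+\xi_2=-(\xi_3+\xi_4)$,
$$n=n_\infty+\frac{n_\infty L_1-\rho[\xi_1,\xi_2]}{L-L_1}.\tag{3.2}$$

Localize to $\langle\xi_j\rangle\simeq P_j$ for $j=3,4$, and let $P=\max(P_3,P_4)$. Then $L\simeq P^{-1/2}$ and $\rho[\xi_3,\xi_4]=O(P^{-1})$, and each $\xi_j$ derivative gains $P_j^{-1}$. To see this, use the quotient formula when $|\xi_3+\xi_4|\gtrsim P$ and the integral formula otherwise. The lower bound on $L$ follows from the integral formula in both cases.

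Likewise $L_1\simeq N^{-1/2}$ and $\rho[\xi_1,\xi_2]=O(N^{-10})$, and each derivative gains $N^{-1}$. In a narrow cone $L_1\le L/2$. So the last term of (3.2) gives bumps of height $N^{-1/2}$, and there are $O(\log^2N)$ of them for each $N$.

Finally, the $(P_3,P_4)$ piece $g$ of $n_\infty$ is a bump in two variables, of height $P^{-1/2}$. The function $(1-\zeta)g$ is supported where $|\xi_1|\lesssim P$, and is a bump of the same height. Since $\zeta g=g-(1-\zeta)g$ and $\sum_{P_3,P_4}P^{-1/2}<\infty$, the claim follows. ∎

Let $\mathcal C$ be the symmetric trilinear operator with symbol $c$:
$$\mathcal C(g_1,g_2,g_3)(x)=\int g_1(x-y_1)g_2(x-y_2)g_3(x-y_3)\,d\mathsf k(y).$$
Write $\mathcal C(u)=\mathcal C(u,u,u)$ and $J=x+t\omega'(D)=e^{it\omega(D)}xe^{-it\omega(D)}$. Define
$$v=Ju+\mu t\,\mathcal C(u),\qquad B(t)=\|u\|_{W^{1,4}}^2\|u_x\|_\infty .$$

**Proposition 5.** *For Schwartz solutions,*
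$$\|\mathcal C(u)-3u^3\|_2+\|\partial_x\mathcal C(u)\|_2\lesssim B,\tag{3.3}$$
$$\mathcal Lv=3\mu u^2v_x+F,\qquad \|F\|_{H^1}\lesssim B(1+tA).\tag{3.4}$$

*Proof.* The bound (3.3) follows from Hölder's inequality, $\int d\mathsf k=3$, and $|u(x-y)-u(x)|\le|y|\|u_x\|_\infty$.

Since $\mathcal L$ commutes with $J$,
$$\mathcal LJu-3\mu u^2(Ju)_x=-3\mu u^3+\mu t\big[\omega'(D)(u^3)_x-3u^2\omega'(D)u_x\big].$$
The bracket has symbol $-i\Sigma(\xi\omega')$. The cubic part of $\mathcal L\,\mathcal C(u)$ has symbol $ic\,\Sigma\omega$, so the two cancel. Set
$$\mathcal C_a(g_1,g_2,g_3)=\mathcal C(g_1,g_2,ag_3)-a\,\mathcal C(g_1,g_2,g_3).$$
We obtain the equation in (3.4) with
$$F=\mu\big(\mathcal C(u)-3u^3\big)+9t\,\mathcal C_a(u,u,u_x),\qquad a=u^2 .$$

The first term is $O(B)$ in $H^1$. For the second, put $\tilde a=(a(x-y_3)-a(x))/y_3$. Then $|\tilde a|+|y_3\partial_{y_3}\tilde a|\lesssim\|a'\|_\infty$, and
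$$\mathcal C_a(g_1,g_2,g_3)=\int g_1(x-y_1)g_2(x-y_2)g_3(x-y_3)\,\tilde a\,y_3\,d\mathsf k .$$
Hence
$$\|\mathcal C_a(g_1,g_2,g_3)\|_2\lesssim\|a'\|_\infty\|g_1\|_4\|g_2\|_4\|g_3\|_\infty .$$
If the last argument is a derivative $g_3'$, we integrate by parts in $y_3$, use (3.1), and integrate by parts in $y_1$ and $y_2$. This gives
$$\|\mathcal C_a(g_1,g_2,g_3')\|_2\lesssim\|a'\|_\infty\|g_1\|_{W^{1,4}}\|g_2\|_{W^{1,4}}\|g_3\|_\infty .$$
Finally,
$$\partial_x\mathcal C_a(u,u,u_x)=2\mathcal C_a(u_x,u,u_x)+\mathcal C_{a'}(u,u,u_x)+\mathcal C_a(u,u,u_{xx}).$$
The middle term is bounded directly by Hölder's inequality. Therefore $\|\mathcal C_a(u,u,u_x)\|_{H^1}\lesssim AB$. ∎

## 4. Linear estimates

**Lemma 6.** *Let $t\ge1$, let $f$ be a real Schwartz function, and put $u=e^{it\omega(D)}f$. Assume*
$$|\hat f|\le Z\langle\xi\rangle^{-m},\tag{4.1}$$
$$R^{1/2}\|f\|_{L^2(|x|\ge R)}+\int\min(|x|/R,1)|f|\,dx\le Z(t^{1/3}/R)^b\qquad(R\ge t^{1/3}),\tag{4.2}$$
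$$\|P_\lambda f\|_1\le Zt^\delta\lambda^{-m_*}\qquad(\lambda\ge1).\tag{4.3}$$
*Then*
$$|u|\lesssim Zd,\qquad \|u_x\|_\infty\lesssim Zt^{-1/2},\qquad \|P_\lambda u\|_\infty\lesssim Z(t\lambda)^{-1/2}\ \text{ for all }\lambda,\tag{4.4}$$
$$|u-\mathcal U[\hat f]|\lesssim Zd\,\sigma(t,\nu)^{-\eta}\qquad(|x|\ge t^{1/3}).\tag{4.5}$$

*Proof.* Let $\Phi(\xi)=x\xi+t\omega(\xi)$. For $R\ge t^{1/3}$ let $f_R=\chi(\cdot/R)f$ and $g=\widehat{f_R}$. By (4.1) and (4.2),
$$|g^{(j)}|\lesssim ZR^j,\qquad \|f-f_R\|_1\lesssim Z(t^{1/3}/R)^b.$$

*Step 1: one dyadic frequency.* We claim that for $t^{-1/3}\le\lambda\le t^\eta$ and all $x$,
$$P_\lambda u=\psi(\xi_x/\lambda)\,\mathcal U[\hat f]+O\big(Z(t\lambda)^{-1/2}\langle\lambda\rangle^2\sigma(t,\lambda)^{-b/4}\big).\tag{4.6}$$
Take $R=t^{1/3}\sigma(t,\lambda)^{1/4}$ and $\ell=(t\,h(\lambda))^{1/2}$. Then $\lambda^{-1}\le R\lesssim\ell$. By (2.1), replacing $f$ by $f_R$ on both sides costs $O(Z\ell^{-1}(t^{1/3}/R)^b)$.

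Consider $\int_0^\infty e^{i\Phi}\psi(\xi/\lambda)g\,d\xi$. Let $\xi_0$ minimize $|\Phi'|$ on $[\lambda/4,4\lambda]$, and put $\zeta=\ell(\xi-\xi_0)$. Then $|\partial_\zeta\Phi|\gtrsim|\zeta|$, and the higher $\zeta$ derivatives of $\Phi$ are bounded. The amplitude $\psi(\xi/\lambda)(g(\xi)-g(\xi_0))$ and its $\zeta$ derivatives are $O(ZR\ell^{-1}\langle\zeta\rangle)$. Three integrations by parts on $|\zeta|\ge1$ show that this amplitude contributes $O(ZR\ell^{-2})$.

For the remaining amplitude $g(\xi_0)\psi(\xi/\lambda)$, ordinary stationary phase gives the main term with error $O(Z\ell^{-2}\lambda^{-1})$. Negative frequencies give the complex conjugate. This proves (4.6).

*Step 2: summation.* The main term in (4.6) is $O(Z(t\lambda)^{-1/2}\langle\lambda\rangle^{5/4-m})$. For $\lambda<t^{-1/3}$ we have $|P_\lambda u|\lesssim Z\lambda$. For $\lambda>t^\eta$, (2.1) and (4.3) give
$$|P_\lambda u|+|\psi(\xi_x/\lambda)\,\mathcal U[\hat f]|\lesssim Zt^{\delta-1/2}\lambda^{3/4-m_*}.\tag{4.7}$$
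Recall that $m>7/4$, $5\eta/2<b/12$, and $\delta$ is small. Summing, we get the last two bounds of (4.4), and also $|u|\lesssim Zt^{-1/3}$. Note too that $|\mathcal U[\hat f]|\lesssim Zd$ for $|x|\ge t^{1/3}$.

*Step 3: away from the front.* It remains to prove (4.5) when $\sigma=\sigma(t,\nu)$ is large. In that case $|x|\ge t^{1/3}\sigma^2$. Choose a dyadic $\lambda_0\simeq\nu$ so small that $t|\omega'|\le|x|/4$ on $[-2\lambda_0,2\lambda_0]$. Summing (4.6) and (4.7) over $\lambda>\lambda_0$ gives $\mathcal U[\hat f]$, with error
$$\lesssim Zd\,\sigma^{-b/4}+Zt^{-1/2}\big(t^{3\eta/2-b/12}+t^{\delta-\eta}\big)\lesssim Zd\,\sigma^{-\eta}.$$

For $P_{\le\lambda_0}u$ take $R=t^{1/3}\sigma^{2-b}$. By Bernstein's inequality and (4.2), the part $f-f_R$ contributes
$$\lesssim Z\nu^{1/2}R^{-1/2}(t^{1/3}/R)^b\le Zd\,\sigma^{-b}.$$
For the part $f_R$ we have $|\Phi'|\simeq|x|$ and $|\Phi^{(j)}|\lesssim|x|\lambda_0^{1-j}$. Each integration by parts in $\xi$ gains a factor $R/|x|\le\sigma^{-b}$. So this part is $O(Z\nu\sigma^{-N})$ for every $N$. Since $\nu=d\sigma^{3/2}$, the proof is complete. ∎

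For an interval $I$ and a Hilbert space $\mathcal H$, let
$$\|G\|_{V(I;\mathcal H)}=\sup_I\|G\|_{\mathcal H}+\sup_{t_0<\dots<t_n}\Big(\sum_j\|G(t_j)-G(t_{j-1})\|_{\mathcal H}^2\Big)^{1/2}.$$

**Lemma 7.** *Let $T\ge1$ and let $I\subset[T,2T]$ be a compact interval.*

*(i) If $\mathcal Lw=(aw)_x+F$ on $I$ and $|a(t,x)|\lesssim d(T,x)^2$, then*
$$\|e^{-it\omega(D)}w\|_{V(I;H^{-1})}\lesssim\log(2+T)\|w\|_{L^\infty_IL^2}+\|F\|_{L^1_IL^2}.$$

*(ii) If $G\in C(I;L^2)$, then*
$$\|e^{it\omega(D)}\tilde P_\lambda G(t)\|_{L^4_IL^\infty}\lesssim h(\lambda)^{-1/4}\|G\|_{L^\infty_IL^2}^{1/2}\|G\|_{V(I;L^2)}^{1/2}.$$

*Proof.* (i) The function $\omega$ is strictly monotone. As in [10], Plancherel's theorem in $t$ gives, for each $x$,
$$\int|\partial_xe^{it\omega(D)}g|^2dt=2\pi\int\frac{\xi^2}{|\omega'|}|\hat g|^2d\xi\simeq\|g\|_{H^1}^2 .$$
By duality, for each interval $I'\subset I$,
$$\Big\|\int_{I'}e^{-it\omega(D)}\partial_x(1_{|x|\le T}\,aw)\,dt\Big\|_{H^{-1}}\lesssim\|1_{|x|\le T}\,aw\|_{L^1_xL^2_{I'}}\lesssim\|d(T,\cdot)^2\|_{L^2(|x|\le T)}|I'|^{1/2}\|w\|_{L^\infty_IL^2}.$$
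We have $\|d(T,\cdot)^2\|_{L^2(|x|\le T)}^2\lesssim T^{-1}\log(2+T)$, so we may sum squares over a partition of $I$. On $|x|>T$ we have $|a|\lesssim T^{-1}$. This part of $(aw)_x$, and $F$, are estimated in $L^1_IH^{-1}$.

(ii) We follow [11]. Let $S=\sup\|G\|_2$ and $V=\|G\|_{V(I;L^2)}$. Put $G_0=0$. For $j\ge1$ define a step function $G_j$ by resetting its value to $G(t)$ whenever its distance from $G(t)$ reaches $2^{-j}S$. Then $G_j-G_{j-1}$ has $O(4^jV^2/S^2)$ steps, and its values have norm $O(2^{-j}S)$. Applying (2.1) on each step gives the bound
$$h(\lambda)^{-1/4}\sum_j2^{-j}S\,(4^jV^2/S^2)^{1/4}\lesssim h(\lambda)^{-1/4}(SV)^{1/2}.\qquad∎$$

## 5. Global bounds

In this section $u_0$ is a Schwartz function. All constants are independent of $u_0$.

### 5.1 The bootstrap

We use a standard fact from the SG calculus [13, Ch. 3]. If $|\partial_x^j\partial_\xi^la|\lesssim_{j,l}\langle x\rangle^{p-j}\langle\xi\rangle^{q-l}$, then $a(x,D)$ maps $\langle x\rangle^{-p'}H^{q'}$ boundedly to $\langle x\rangle^{p-p'}H^{q'-q}$, for all real $p',q'$.

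For dyadic $K\ge1$ let $a_K=\chi(\langle x\rangle\langle\xi\rangle^\theta/K)$ and $u_0^K=a_K(x,D)u_0$. These are real Schwartz functions. Uniformly in $K$, the symbols $a_K$, $K^\gamma(1-a_K)$ and $K^{\gamma-1}a_K$ have orders $(p,q)=(0,0)$, $(\gamma,r)$ and $(\gamma-1,r-\theta)$. Hence
$$\|u_0^K\|_X\lesssim\epsilon,\qquad \|u_0-u_0^K\|_2\lesssim\epsilon K^{-\gamma},\qquad \|xu_0^K\|_{H^\theta}\lesssim\epsilon K^{1-\gamma}.\tag{5.1}$$

If $\gamma<1$, redefine $u_0^K=u_0$ as soon as $\epsilon K^{1-\gamma}\ge\|xu_0\|_{H^\theta}$. If $\gamma=1$, take $u_0^K=u_0$ for all $K$. Then (5.1) still holds. The corresponding solutions $u^K$ form a *finite* family, which contains the solution with data $u_0$.

Let $\epsilon_1=C_0\epsilon$, where $C_0$ is large and $\epsilon$ is small in terms of $C_0$. In particular $\epsilon_1^3\le\epsilon$. Assume that every member $u$ of the family exists on $[0,T_*]$, $T_*\ge1$, and that for $1\le t\le T_*$,
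$$|\hat f|\le\epsilon_1\langle\xi\rangle^{-m},\tag{B1}$$
$$|u|\le\epsilon_1d,\qquad |u_x|\le\epsilon_1t^{-1/2},\tag{B2}$$
$$\int_{t/2}^t\|uu_x\|_\infty\,dt'\le\epsilon_1^2.\tag{B3}$$
We shall prove these bounds with $C\epsilon$ in place of $\epsilon_1$, where $C$ is independent of $C_0$.

For $T_*=1$, (B2) and (B3) follow from the local theory. Then (B1) follows from §5.2, which uses only (B2) and (B3). A continuity argument will therefore give the bounds for all time.

### 5.2 Weighted estimates

We have $\int_0^tA\lesssim\epsilon_1^2\log(2+t)$. So Lemma 3 gives
$$\|u\|_{H^s}\lesssim\epsilon\langle t\rangle^{C\epsilon_1^2}.\tag{5.2}$$
Use (B2), together with $L^2$ conservation in the region $|x|\ge t$. For $t\ge1$ this gives $\|u\|_4^4\lesssim\epsilon_1^4t^{-1}\log(2+t)$ and $\|u\|_6^3\lesssim\epsilon_1^3t^{-5/6}$. Also $\|u_x\|_4^2\le\|u_x\|_2\|u_x\|_\infty$. Therefore
$$B(t)\lesssim\epsilon\langle t\rangle^{-1+\delta/4},\qquad t\|\mathcal C(u)\|_2\lesssim\epsilon\langle t\rangle^{1/6}.\tag{5.3}$$

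Let $u=u^{K'}$ be any member of the family. Given $K$, put $\tilde u=u^{\min(K,K')}$, with associated functions $\tilde f$ and $\tilde v$. Let $T\ge1$ and $I=[T,2T]\cap[1,T_*]$. We claim that
$$\|u-\tilde u\|_{L^\infty_IL^2}+\|f-\tilde f\|_{V(I;H^{-1})}\lesssim\epsilon T^\delta K^{-\gamma},\tag{5.4}$$
$$\|\tilde v\|_{L^\infty_IH^\theta}+\|e^{-it\omega(D)}\tilde v\|_{V(I;H^{\theta-1})}\lesssim\epsilon T^\delta K^{1-\gamma}.\tag{5.5}$$

The first bound follows from (5.1), Lemma 3 and Lemma 7(i). For the second, consider the linear equation $\mathcal Lz=3\mu\tilde u^2z_x+F$. It gives
$$\mathcal Lz=3\mu(\tilde u^2z)_x-3\mu(\tilde u^2)_xz+F,\qquad \mathcal Lz_x=3\mu(\tilde u^2z_x)_x+F_x .$$
The energy identities for these equations and Lemma 7(i) yield, for $j=0,1$,
$$\|z\|_{L^\infty_IH^j}+\|e^{-it\omega(D)}z\|_{V(I;H^{j-1})}\lesssim T^{\delta/2}\big(\|z(0)\|_{H^j}+\|F\|_{L^1([0,\max I];H^j)}\big).$$
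Linear interpolation, for each fixed partition of $I$, gives the same bound for $j=\theta$. Now take $z=\tilde v$. By (3.4) and (5.3), the forcing has norm $O(\epsilon T^{\delta/4})$. With (5.1) this proves (5.5).

We next use the identity
$$x\tilde f=e^{-it\omega(D)}\big(\tilde v-\mu t\,\mathcal C(\tilde u)\big).\tag{5.6}$$
When $\gamma=1$ we have $\tilde u=u$. Then (5.6), (5.5), (5.3) and (3.3) give the two bounds on $xf$ in Theorem 1(a).

In general, taking $K\simeq R$ gives
$$\|f\|_{L^2(|x|\ge R)}\lesssim\epsilon\big(t^\delta R^{-\gamma}+t^{1/6}R^{-1}\big).$$
This is trivial for $R\le1$. Since $\delta\le b/3$ and $b\le1/2$, dyadic summation gives (4.2) with $Z=C\epsilon$. In particular, for $R\ge t^{1/3}$,
$$|\hat f(t,\xi)-\hat f(t,\xi')|\lesssim\epsilon\,(1+R|\xi-\xi'|)\,(t^{1/3}/R)^b.\tag{5.7}$$
Since $\hat f(t,0)$ is conserved,
$$|\hat f(t,\xi)|\lesssim\epsilon\qquad\text{for }|\xi|\lesssim t^{-1/3}.\tag{5.8}$$

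We also need a frequency-localized version. Given $\lambda$ and $R\gtrsim1$, take $K\simeq R\langle\lambda\rangle^\theta$. By (5.6), $1_{|x|\ge R}P_\lambda f=G+E$, where
$$\begin{aligned}G&=1_{|x|\ge R}\big(P_\lambda(f-\tilde f)+x^{-1}P_\lambda e^{-it\omega(D)}\tilde v\big),\\ E&=1_{|x|\ge R}\,x^{-1}\big([x,P_\lambda]\tilde f-\mu tP_\lambda e^{-it\omega(D)}\mathcal C(\tilde u)\big).\end{aligned}\tag{5.9}$$
By (5.4) and (5.5),
$$\|G\|_{L^\infty_IL^2}+\langle\lambda\rangle^{-1}\|G\|_{V(I;L^2)}\lesssim\epsilon T^\delta R^{-\gamma}\langle\lambda\rangle^{-r}.\tag{5.10}$$
By (3.3) and (5.3),
$$\|E\|_{L^\infty_IL^2}\lesssim\epsilon T^\delta(R\lambda)^{-1}\qquad(\lambda\ge1).\tag{5.11}$$
Together with (5.2), these give, for $\lambda\ge1$,
$$\|P_\lambda f\|_{L^2(|x|\ge R)}\lesssim\epsilon t^\delta\min(R^{-\gamma}\lambda^{-r},\lambda^{-s})\le\epsilon t^\delta R^{-1/2}\lambda^{-m_*}.\tag{5.12}$$
Split $\|P_\lambda f\|_1$ at $|x|=\lambda^{(s-r)/\gamma}$. Use (5.2) on the inner part and the first inequality of (5.12) on the outer dyadic shells. This gives (4.3) with $Z=C\epsilon$.

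### 5.3 Improvement of (B1) and (B2)

Let
$$\Omega(t,\xi)=\mu\beta(\xi)\int_1^t|\hat f(t',\xi)|^2\frac{dt'}{t'},\qquad g=e^{-i\Omega}\hat f .$$

**Proposition 8.** *There is $\kappa>0$ such that, for $1\le T\le t\le T_*$ and $|\xi|\ge T^{-1/3}$,*
$$\langle\xi\rangle^m|g(t,\xi)-g(T,\xi)|\lesssim\epsilon\,\sigma(T,\xi)^{-\kappa}.\tag{5.13}$$

*Proof.* By symmetry and dyadic summation in time, we may assume $\xi>0$ and $t\le2T$. Write $\sigma=\sigma(T,\xi)$ and $\eta'=\eta/(6m+15)$.

If $\xi\ge T^{\eta'}$, then (4.3) gives $\langle\xi\rangle^m|\hat f|\lesssim\epsilon T^{\delta-\eta'(m_*-m)}$, which suffices. If $\xi\le T^{\eta'}$ and $\sigma\lesssim1$, then (5.8) suffices. So assume that $\xi\le T^{\eta'}$ and that $\sigma$ is large. With $\ell=(Th(\xi))^{1/2}$ we have
$$\sigma^{1/4}\lesssim\ell\,T^{-1/3}\lesssim\sigma^{1/2},\qquad \ell\xi\gtrsim\sigma^{3/2}.$$

Fix a real function $\varphi$ with $\varphi(0)=1$ and $\hat\varphi\in C_c^\infty$. Define
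$$\Psi=e^{it\omega(D)}\big[\varphi(x/\ell)e^{ix\xi}\big],\qquad \Gamma(t)=\frac1{2\pi}\int u\bar\Psi\,dx=\frac1{2\pi}\int f\,\varphi(x/\ell)e^{-ix\xi}dx .$$
By (4.2), $|\Gamma-\hat f(t,\xi)|\lesssim\epsilon\sigma^{-b/4}$. Expanding $\omega$ at $\xi$ shows that
$$\Psi=e^{i(x\xi+t\omega(\xi))}\Theta(t,y),\qquad y=\frac{x+t\omega'(\xi)}{\ell},$$
where $\Theta(t,\cdot)$ stays in a fixed bounded subset of $\mathcal S$.

Let $\mathcal I=\{x:|y|\le c_1\ell\xi\}$ with $c_1$ small. On $\mathcal I$ we have $\xi_x\in[\xi/2,2\xi]$ and $|\xi_x-\xi|\lesssim|y|/\ell$. Apply (4.5) with $Z\simeq\epsilon_1$, and (5.7) with $R=\ell$. On $\mathcal I$ this gives $|u|\lesssim\epsilon_1/\ell$ and
$$u=2\operatorname{Re}(\alpha e^{i\phi})+O(\epsilon_1\ell^{-1}\sigma^{-\eta}\langle y\rangle),\qquad \alpha=\Big(\frac{2\pi}{t\,h(\xi)}\Big)^{1/2}e^{-i\pi/4}\hat f(t,\xi).$$
Hence, on $\mathcal I$,
$$u^3=3|\alpha|^2u+2\operatorname{Re}(\alpha^3e^{3i\phi})+O(\epsilon_1^3\ell^{-3}\sigma^{-\eta}\langle y\rangle).$$

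Since $\partial_x\phi=\xi_x$, the phases $\pm3\phi-x\xi$ have monotone derivatives of size at least $\xi/2$ on $\mathcal I$. One integration by parts gives
$$\Big|\int_{\mathcal I}e^{\pm3i\phi}\bar\Psi\,dx\Big|\lesssim\xi^{-1}\lesssim\ell\sigma^{-3/2}.$$
Outside $\mathcal I$ we have $|u|\lesssim\epsilon_1\ell^{-1}\sigma^{1/2}$ and $|y|\gtrsim\sigma^{3/2}$. By the rapid decay of $\Theta$, that region is negligible.

Now $\Gamma'=-\frac\mu{2\pi}\int u^3\,\overline{\Psi_x}\,dx$. When the derivative falls on $\Theta$, the contribution is $O(\epsilon_1^3\ell^{-3})$. Altogether,
$$\Gamma'=3i\mu\xi|\alpha|^2\Gamma+O(\epsilon_1^3\xi\ell^{-2}\sigma^{-\eta})=i(\partial_t\Omega)\Gamma+O\big(\epsilon T^{-1}\langle\xi\rangle^{5/2}\sigma^{-\eta}\big).$$
Integrate $(e^{-i\Omega}\Gamma)'$ from $T$ to $t$, and use $\langle\xi\rangle^{m+5/2}\lesssim\sigma^{\eta/2}$. ∎

For $|\xi|\ge t^{-1/3}$, apply (5.13) with $T=\max(1,|\xi|^{-3})$. At that time $|\hat f|\lesssim\epsilon\langle\xi\rangle^{-m}$, by (5.8) or (4.3). For smaller $|\xi|$ use (5.8). This improves (B1). Lemma 6 now applies with $Z=C\epsilon$, and it improves (B2).

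### 5.4 Improvement of (B3)

Bounded times are covered by (5.2). So let $I=[T,2T]\subset[1,T_*]$. Put $R_\lambda=c_0T\min(\lambda,1)^2$. Choose $c_0$ so small that $t|\omega'|\ge4R_\lambda$ for $t\in I$, on the frequency support of $\tilde P_\lambda$. We claim that
$$\sum_{\lambda\ge T^{-1/3}}\frac1T\int_I\|\partial_xP_\lambda u\|_{L^\infty(|x|\le R_\lambda)}\,dt\lesssim\epsilon T^{-2/3}.\tag{5.14}$$

This claim suffices. Indeed, for $|x|\ge c_0T$, (4.4) gives $|uu_x|\lesssim\epsilon^2/T$. For $|x|<c_0T$, the frequencies not covered by (5.14) satisfy $\lambda\lesssim\nu$. By (4.4) they contribute $O(\epsilon T^{-1/2}\nu^{1/2})$ to $u_x$, and hence $O(\epsilon^2/T)$ to $uu_x$. For the other frequencies we use (5.14) and $|u|\lesssim\epsilon T^{-1/3}$. Thus $\int_I\|uu_x\|_\infty\lesssim\epsilon^2$.

To prove (5.14), choose $\tau$ with
$$\frac{2}{3(s-3/2)}<\tau<\frac{3\gamma-1}{3(2-r)}.\tag{5.15}$$
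This is possible because (1.2) says that $s-\frac32>\frac{\gamma+3-2r}{4\gamma-2}$, and
$$(3\gamma-1)(\gamma+3-2r)-2(2-r)(4\gamma-2)=(1-\gamma)(5-3\gamma-2r)\ge0.$$
Note that $\tau<2/3$.

By Bernstein's inequality and (5.2), the frequencies $\lambda>T^\tau$ contribute $\lesssim\epsilon T^{\delta-\tau(s-3/2)}\le\epsilon T^{-2/3}$. For $\lambda\le T^\tau$, use (5.9) with $R=R_\lambda$:
$$\partial_xP_\lambda u=\partial_x\tilde P_\lambda e^{it\omega(D)}\big(1_{|x|<R}P_\lambda f+G+E\big).$$

**The near part.** By nonstationary phase, the kernel of $\partial_x\tilde P_\lambda e^{it\omega(D)}$ is $O(\lambda^2(R\lambda)^{-4})$ on $[-2R,2R]$. Also $\|P_\lambda f\|_{L^1(|x|<R)}\lesssim\epsilon(R\lambda)^{1/2}$. The total contribution is therefore
$$\lesssim\epsilon\sum_{\lambda\ge T^{-1/3}}\lambda^2(R_\lambda\lambda)^{-3}\lesssim\epsilon T^{-2/3}.$$

**The part $E$.** It contributes $O(\lambda^{3/2}\|E\|_{L^\infty_IL^2})$. For $T^{-1/3}\le\lambda\le1$ we have $\|[x,P_\lambda]\tilde f\|_2\lesssim\epsilon\lambda^{-1/2}\le\epsilon T^{1/6}$. So (5.3) gives $\|E\|_2\lesssim\epsilon T^{1/6}/R$. For $\lambda\ge1$ we use (5.11). The total is
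$$\lesssim\epsilon\sum_{T^{-1/3}\le\lambda\le1}T^{-5/6}\lambda^{-1/2}+\epsilon\sum_{1\le\lambda\le T^\tau}T^{\delta-1}\lambda^{1/2}\lesssim\epsilon T^{-2/3}.$$

**The part $G$.** By Hölder's inequality and Lemma 7(ii), it contributes
$$\lesssim T^{-1/4}\lambda\,h(\lambda)^{-1/4}\|G\|_{L^\infty_IL^2}^{1/2}\|G\|_{V(I;L^2)}^{1/2}.\tag{5.16}$$

For $\lambda\le1$ we have $R\gtrsim T^{1/3}$, so (5.10) bounds both norms by $C\epsilon R^{-1/2}$. Then (5.16) is $O(\epsilon T^{-3/4}\lambda^{-1/4})$. The sum over $\lambda\ge T^{-1/3}$ is $O(\epsilon T^{-2/3})$.

For $1\le\lambda\le T^\tau$, (5.10) gives $\|G\|_{V(I;L^2)}\lesssim\epsilon T^{\delta-\gamma}\lambda^{1-r}$. Since $\tau<2/3$, (5.11) and (5.12) give $\|G\|_2\lesssim\epsilon T^{\delta-1/2}\lambda^{-7/4}$. So (5.16) is
$$O\big(\epsilon\,T^{\delta-(1+\gamma)/2}\lambda^{1-r/2}\big).$$
By the upper bound in (5.15), the sum over $1\le\lambda\le T^\tau$ is $O(\epsilon T^{-2/3})$.

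This proves (5.14) and closes the bootstrap. So Theorem 1(a), and all the estimates of this section, hold for all $t\ge1$ when $u_0$ is a Schwartz function.

## 6. Completion of the proof of Theorem 1

### 6.1 The self-similar limit

Continue to assume that $u_0$ is a Schwartz function. Let $q(t,y)=t^{1/3}u(t,t^{1/3}y)$. By (4.4),
$$\|q\|_\infty\lesssim\epsilon,\qquad \|P_Nq\|_\infty\lesssim\epsilon N^{-1/2}.\tag{6.1}$$
For $t\in[T,2T]$, take $\tilde u$ as in §5.2 with $K\simeq T^{1/3}$, and let $\tilde q$ be its rescaling. Since $\delta\le b/6$, (5.4) and (5.5) give
$$\|q-\tilde q\|_2+\|\tilde v(t,t^{1/3}\cdot)\|_2\lesssim\epsilon T^{\delta-b/3}\le\epsilon T^{-b/6}.\tag{6.2}$$

Put $\varpi(\xi)=3\omega(\xi)/\xi$. Equation (1.1) becomes
$$3t\,\partial_t\tilde q=\partial_yY,\qquad Y=y\tilde q+t^{2/3}\varpi(t^{-1/3}D)\tilde q+3\mu\tilde q^3 .$$
By the definition of $\tilde v$,
$$Y=\big[\tilde v-\mu t(\mathcal C(\tilde u)-3\tilde u^3)\big](t,t^{1/3}y)+t^{2/3}(\varpi-\omega')(t^{-1/3}D)\tilde q .$$
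Both $\varpi$ and $\omega'$ equal $-\xi^2/2+O(\xi^4)$ on all of $\mathbb R$, and $\|\tilde q\|_2\lesssim\epsilon t^{1/6}$. Together with (3.3), (5.3) and (6.2), this gives
$$\|Y\|_{H^{-4}}+\big\|y\tilde q+\tfrac12\tilde q_{yy}+3\mu\tilde q^3\big\|_{H^{-4}}\lesssim\epsilon T^{-b/6}.\tag{6.3}$$

Consequently $\|q(t)-q(T)\|_{H^{-5}}\lesssim\epsilon T^{-b/6}$. Use this at frequencies below $N\simeq T^{b/36}$, and (6.1) at higher frequencies. We get
$$\|q(t)-q(T)\|_\infty\lesssim\epsilon\big(N^{11/2}T^{-b/6}+N^{-1/2}\big)\lesssim\epsilon T^{-b/72}.$$
Summing over dyadic times, we find a bounded function $Q$ with $\|q(t)-Q\|_\infty\lesssim\epsilon t^{-b/72}$. By (6.2) and (6.3),
$$Q''+2yQ+6\mu Q^3=0.$$

Write $Q(y)=3^{-1/2}2^{1/3}p(-2^{1/3}y)$. Then $p$ is a bounded real solution of $p''=(z-2\mu p^2)p$. It therefore decays faster than exponentially as $z\to+\infty$, and $p\sim k\operatorname{Ai}$ for some real $k$. Thus $p$ is an Ablowitz–Segur solution. When $\mu=-1$, boundedness forces $|k|<1$; see [1, §2].

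By [1, Theorems 2.1 and 3.1], applied to $p$ if $\mu=-1$ and to $ip$ if $\mu=1$, the improper integral of $p$ exists and
$$\int_{-\infty}^\infty p=\begin{cases}\arctan k,&\mu=1,\\ \operatorname{artanh}k,&\mu=-1.\end{cases}$$
Since $\int Q=3^{-1/2}\int p$, it remains to show that $\int Q=M$.

We have $\hat q(t,\zeta)=e^{it\omega(t^{-1/3}\zeta)}\hat f(t,t^{-1/3}\zeta)$. By (5.7), the bound on $\hat f$ and the conservation of $\int u$,
$$|2\pi\hat q(t,\zeta)-M|\lesssim\epsilon|\zeta|^b$$
uniformly in $t$ and $\zeta$. Pair $q$ with a Gaussian and let $t\to\infty$. This gives $|\int Qe^{-y^2/L^2}dy-M|\lesssim\epsilon L^{-b}$. A convergent improper integral equals its Gaussian regularization, so $\int Q=M$. This proves (c) for Schwartz data.

### 6.2 General data

Approximate $u_0$ in $X$ by Schwartz functions. By Lemma 3, on each bounded time interval the solutions are bounded in $H^s$ and Cauchy in $L^2$. Their limit is the solution given by the local theory, which is therefore global.

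By (4.2), the profiles converge in $L^1$ at each time, so their Fourier transforms converge uniformly. Hence (a), (4.5) with $Z=C\epsilon$, and (5.13) pass to the limit. So does (c), because $M$ is continuous on $X$ and $p$ depends continuously on $k$. Negative times follow from the symmetry $u(t,x)\mapsto u(-t,-x)$.

### 6.3 Modified scattering

By (5.13), $g(t,\xi)$ converges to a limit $g_\infty(\xi)$ for $\xi\neq0$, with error $O(\epsilon\langle\xi\rangle^{-m}\sigma^{-\kappa})$. Since $|\beta|\lesssim\langle\xi\rangle^{5/2}\le\langle\xi\rangle^{2m}$,
$$\big|\partial_t\big(\Omega-\mu\beta|g_\infty|^2\log t\big)\big|\lesssim\epsilon^2t^{-1}\sigma^{-\kappa}.$$
So $\Omega-\mu\beta|g_\infty|^2\log t$ converges to a real function $\Omega_\infty$, with error $O(\epsilon^2\sigma^{-\kappa})$.

Set $W=e^{i\Omega_\infty}g_\infty$. This gives the first estimate of (b) when $\sigma\ge1$. When $\sigma<1$ that estimate follows from (a). Inserting it into (4.5) gives the second estimate of (b). ∎

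## 7. Proof of Proposition 2

Apply the assumed estimate to the data $\epsilon w$, where $w$ is a real Schwartz function, and let $\epsilon\to0$ with $t$ fixed. By the local theory,
$$\|\partial_xe^{it\omega(D)}w\|_\infty\lesssim t^{-1/2}\|w\|_X .$$
For $\lambda\ge1$ take $\hat w=e^{-it\Lambda(\xi)}\psi(\xi/\lambda)$. The left side is then comparable to $\lambda^2$. Interpolating between the weights $1$ and $\langle x\rangle$ gives
$$\|w\|_X\lesssim\lambda^{s+1/2}+\lambda^{r+1/2}(1+t\lambda^{-1/2})^\gamma .$$
Taking $\lambda=1$ and $t\to\infty$ forces $\gamma\ge1/2$. Taking $t=\lambda^{1/2+(s-r)/\gamma}$ gives $\lambda^2\lesssim\lambda^{m_*+1/4}$. Letting $\lambda\to\infty$, we obtain $m_*\ge7/4$. ∎
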